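\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\mC}{{\underline{\mathcal C}}}
\newcommand{\mI}{{\underline{I}}}
\newcommand{\poset}{{\mathcal I}}
\newcommand{\Ninfty}{N_\infty}
\newcommand{\Nop}{{\mathcal N}_{\infty}\text{-}\mathrm{Op}}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Bij}{Bij}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{motivatingexample}{Motivating Example}
\theoremstyle{remark}
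\newtheorem{remark}[equation]{Remark}
\newtheorem{construction}[equation]{Construction}

\begin{document}

\title[The classification of $N_\infty$ operads]{Products, diagonals,
and the classification of $N_\infty$ operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Blumberg and Hill
that the homotopy category of $\Ninfty$ operads embeds fully
faithfully in the poset of indexing systems.  All of the closure
properties of admissible sets come from one lemma about fixed points.
Faithfulness comes from one identity between the projections out of a
product, and needs no model structure or resolution.

The same identity shows that derived mapping spaces into an $\Ninfty$
operad are empty or contractible.  We also realize each indexing system
by an explicit operad of words, so that the paper contains the whole
classification.
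\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In ordinary homotopy theory there is only one way for a multiplication
to be coherently commutative.  The reason, due to May~\cite{May}, is
that any two $E_\infty$ operads receive weak equivalences from their
product.  In the presence of a finite group $G$ there are several ways,
because a multiplication may or may not come with a transfer or norm
for each inclusion of subgroups.  Blumberg and Hill~\cite{BH}
introduced $\Ninfty$ operads to describe these possibilities, and
showed that their homotopy category is governed by a finite poset.

May's product argument produces morphisms in this homotopy category.
The harder part of the theorem of Blumberg and Hill is that these are
the only morphisms.  Our aim is to show that products account for this
as well.  The mechanism is already visible when $G$ is trivial.

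\begin{motivatingexample}
Let $f,g\colon\cO\to\cO'$ be maps of $E_\infty$ operads.  The
projections $p,q\colon\cO'\times\cO'\to\cO'$ are weak equivalences, and
the diagonal is a section of both.  So $p=q$ in the homotopy category,
and there
\[
f=p\circ(f,g)=q\circ(f,g)=g.
\]
\end{motivatingexample}

A general morphism of the homotopy category is a zig-zag, and it is not
clear in advance how to pair two zig-zags.  We never need to: it is
enough to apply the functor $(-)\times\cO'$ to one of them.

Fix a finite group $G$, and let $\Nop$ be the category of $\Ninfty$
operads for $G$.  Such an operad $\cO$ singles out, for each subgroup
$H$, a class $\mC(\cO)(H)$ of finite $H$-sets, called admissible.  Let
$\poset$ be the poset of indexing systems.  (The definitions are
recalled in Section~\ref{sec:defs}.)  We prove the main theorem
of~\cite{BH} in its original generality.

\begin{theorem}[{\cite[Theorems 1.2 and 3.24]{BH}}]\label{thm:main}
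The assignment $\cO\mapsto\mC(\cO)$ is a functor $\Nop\to\poset$.  It
sends weak equivalences to identities, and the induced functor
\[
\mC\colon\Ho(\Nop)\longrightarrow\poset
\]
is fully faithful.
\end{theorem}

The proof in~\cite{BH} checks closure of the admissible sets under
disjoint unions, products, self-induction and subobjects by four
separate arguments, two of them computations in wreath products.  For
faithfulness it passes to simplicial operads, transfers a model
structure to them, and computes derived mapping spaces by induction
over a cell decomposition.  Rubin~\cite[\S 8]{Rubin} gave a second
proof of the embedding, using a model structure on marked operads in
$G$-sets.

Here the four closure properties are four instances of
Lemma~\ref{lem:fibers}, and faithfulness is the single
line~\eqref{eq:key}.  Apart from the definitions, the proof uses only
the universal property of the localization of a category.  It makes no
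cofibrancy or CW hypothesis.

\begin{remark}
The argument of~\cite{BH} gives more than Theorem~\ref{thm:main}: the
derived space of maps from any $G$-operad to an $\Ninfty$ operad is
empty or contractible~\cite[Proposition 5.5]{BH}.  We recover this in
Proposition~\ref{prop:derived} by reading~\eqref{eq:key} as a chain of
homotopies.
\end{remark}

Blumberg and Hill conjectured that $\mC$ is also essentially
surjective.  This was proved by Bonventre and Pereira~\cite{BP},
Guti\'errez and White~\cite{GW}, and Rubin~\cite{Rubin}, and later by
Szczesny~\cite{Sz}.  It is not part of Theorem~\ref{thm:main}, but it
also has a short proof, which we include.

\begin{theorem}\label{thm:realize}
Every indexing system is $\mC(\cO)$ for some $\Ninfty$ operad $\cO$
with $\cO_0=\ast$.  Hence $\mC\colon\Ho(\Nop)\to\poset$ is an
equivalence of categories.
\end{theorem}

Our arguments owe a good deal to earlier ones.  The proof of fullness
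is May's, used exactly as in~\cite[\S 5.1]{BH}.  A form of
Lemma~\ref{lem:fibers} is~\cite[Corollary 4.13]{BH}, where it is
deduced from the closure properties; we prove it directly and reverse
the deduction.  It is standard category theory that an object with
invertible diagonal receives at most one map from any object, and for
equivariant $\infty$-operads Nardin and Shah~\cite{NS} and
Stewart~\cite{Stewart} treat the analogues of $\Ninfty$ operads as
subobjects of the terminal operad.  The closest precedent in spirit is
Barrero's classification of global $\Ninfty$ operads~\cite{Barrero},
which also works with products and needs no model structure on operads.
We therefore claim no priority for the idea that a model structure can
be avoided.  What we offer is a form of the argument that treats all
zig-zags at once and that applies unchanged to derived mapping spaces.
The sources of our proof of Theorem~\ref{thm:realize} are given in
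Section~\ref{sec:realize}.

Section~\ref{sec:conv} fixes conventions and Section~\ref{sec:defs}
recalls the definitions.  We construct the functor $\mC$ in
Section~\ref{sec:adm}.  In Section~\ref{sec:hocat} we finish the proof
of Theorem~\ref{thm:main} and then prove Theorem~\ref{thm:realize}.
Derived mapping spaces, which are not needed for either theorem, are
treated in Appendix~\ref{sec:derived}.

\section{Conventions on operads in $G$-spaces}\label{sec:conv}

Spaces are compactly generated and weak Hausdorff, and all group
actions are on the left.  We write $H_s$ for the stabilizer of a point
$s$ of an $H$-set.  A \emph{$G$-operad} is a symmetric operad $\cO$ in
$G$-spaces.  Thus $\cO_n$ is a $G\times\Sigma_n$-space, the unit is
$G$-fixed, and the composition $\gamma$ is $G$-equivariant.  Products
of $G$-operads are formed levelwise.

We use the standard device of indexing operations by finite sets (see,
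e.g.,~\cite[\S II.1.7]{MSS}).  For a set $T$ with $n$ elements, put
\[
\cO(T)=\bigl(\Bij(\{1,\dots,n\},T)\times\cO_n\bigr)\big/
\bigl((b\sigma,x)\sim(b,\sigma x)\bigr).
\]
This is a $G$-space, and it is functorial for bijections of $T$.  A
function $f\colon T\to S$ of finite sets, with fibers $T_s$, determines
a $G$-map
\begin{equation}\label{eq:gamma}
\gamma_f\colon\cO(S)\times\prod_{s\in S}\cO(T_s)\longrightarrow\cO(T).
\end{equation}
To define it, order $S$ and each $T_s$, order $T$ by listing the fibers
in turn, and apply $\gamma$.  The $\Sigma$-equivariance axioms for an
operad say that the result does not depend on the chosen orders.  So
$\gamma_f$ is natural for isomorphisms of the arrow $f$.

If $H\subset G$ and $T$ is a finite $H$-set, we let $H$ act on $\cO(T)$
diagonally, by $h[b,x]=[hb,hx]$.  If $f$ is a map of $H$-sets, then in
the same way $h\in H$ maps $\cO(T_s)$ to $\cO(T_{hs})$, so $H$ acts on
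the source of~\eqref{eq:gamma}.  Since $\gamma_f$ is both natural and
$G$-equivariant, \emph{it is $H$-equivariant for these diagonal
actions}.

\section{$\Ninfty$ operads and indexing systems}\label{sec:defs}

This section recalls the two sides of the classification
from~\cite[\S 3]{BH}.

\subsection{$\Ninfty$ operads}

For any $G$-operad $\cO$, let
\[
\cF_n(\cO)=\{\text{subgroups }\Gamma\subset G\times\Sigma_n \mid
\cO_n^\Gamma\neq\emptyset\}.
\]
This set is closed under conjugation and under passage to subgroups.

\begin{definition}
A $G$-operad $\cO$ is an \emph{$\Ninfty$ operad} if $\cO_0$ is
$G$-contractible and, for every $n$,
\begin{enumerate}
\item $\Sigma_n$ acts freely on $\cO_n$,
\item $\cO_n^\Gamma$ is contractible for each $\Gamma\in\cF_n(\cO)$, and
\item $H\times\{1\}\in\cF_n(\cO)$ for each $H\subset G$.
\end{enumerate}
\end{definition}

\begin{definition}
A map $\cO\to\cO'$ of $G$-operads is a \emph{weak equivalence} if
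$\cO_n^\Gamma\to(\cO'_n)^\Gamma$ is a weak homotopy equivalence for all
$n$ and all subgroups $\Gamma\subset G\times\Sigma_n$.  The category
$\Ho(\Nop)$ is obtained from $\Nop$ by formally inverting the weak
equivalences.
\end{definition}

As usual, localizations of large categories are formed in a larger
universe.  The proofs are the same if ``contractible'' is read as
``weakly contractible''.

\subsection{Indexing systems}

We spell out~\cite[Definition 3.22]{BH}, identifying a full subcategory
with its class of objects.

\begin{definition}\label{def:indexing}
An \emph{indexing system} $\mI$ assigns to each subgroup $H\subset G$ a
class $\mI(H)$ of finite $H$-sets, subject to the following conditions.
\begin{enumerate}
\item The classes are closed under isomorphism, restriction to
subgroups, and conjugation by elements of $G$.
\item Every finite trivial $H$-set, including $\emptyset$, lies in
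$\mI(H)$.
\item Each $\mI(H)$ is closed under subobjects.
\item Each $\mI(H)$ is closed under disjoint union.
\item Each $\mI(H)$ is closed under Cartesian product.
\item If $H/K\in\mI(H)$ and $T\in\mI(K)$, then $H\times_KT\in\mI(H)$.
\end{enumerate}
Inclusion makes the indexing systems into a poset $\poset$.
\end{definition}

\section{Admissible sets and operadic composition}\label{sec:adm}

We first define $\mC(\cO)$ and record how it depends on $\cO$.  We then
use composition to show that it is an indexing system.

\subsection{The functor $\mC$}

\begin{definition}
A finite $H$-set $T$ is \emph{admissible} for $\cO$ if
$\cO(T)^H\neq\emptyset$.  We write $\mC(\cO)(H)$ for the class of
admissible $H$-sets.
\end{definition}

Number the elements of $T$ from $1$ to $n$, and let
$\Gamma_T\subset G\times\Sigma_n$ be the graph of the resulting
homomorphism $H\to\Sigma_n$.  The numbering identifies $\cO(T)$ with
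$\cO_n$, and $\cO(T)^H$ with $\cO_n^{\Gamma_T}$.  So $T$ is admissible
exactly when $\Gamma_T\in\cF_n(\cO)$, which is the definition used
in~\cite{BH}.

\begin{lemma}\label{lem:families}
For $\Ninfty$ operads $\cO$ and $\cO'$, we have
$\mC(\cO)\subset\mC(\cO')$ if and only if
$\cF_n(\cO)\subset\cF_n(\cO')$ for all $n$.
\end{lemma}

\begin{proof}
By freeness, any $\Gamma\in\cF_n(\cO)$ meets $\{1\}\times\Sigma_n$
trivially.  It therefore projects isomorphically onto a subgroup $H$ of
$G$, and so it is $\Gamma_T$ for an $H$-set $T$.
\end{proof}

\subsection{Closure properties}

\begin{lemma}\label{lem:fibers}
Let $f\colon T\to S$ be a map of finite $H$-sets with $S$ admissible.
Suppose that, for one point $s$ in each orbit of $S$, the $H_s$-set
$T_s$ is admissible.  Then $T$ is admissible.
\end{lemma}

\begin{proof}
Choose $x\in\cO(S)^H$, and choose $y_s\in\cO(T_s)^{H_s}$ for each of
the given points $s$.  Setting $y_{hs}=hy_s$ extends these choices
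unambiguously to an $H$-fixed point $y$ of $\prod_{s\in S}\cO(T_s)$.
Then $\gamma_f(x,y)\in\cO(T)^H$.
\end{proof}

\begin{proposition}\label{prop:functor}
The assignment $\cO\mapsto\mC(\cO)$ is a functor $\Nop\to\poset$, and
it descends to $\Ho(\Nop)$.
\end{proposition}

\begin{proof}
We check the conditions of Definition~\ref{def:indexing}.  The
operations in (1) replace $\Gamma_T$ by a conjugate or by a subgroup,
so they preserve admissibility.  Condition (2) says that
$H\times\{1\}\in\cF_n(\cO)$.  For the other four, apply
Lemma~\ref{lem:fibers} to the following maps.
\[
\begin{array}{lll}
 & \text{map} & \text{fibers}\\[2pt]
(3)\quad & T\hookrightarrow S & \text{empty or a point}\\
(4) & T_1\amalg T_2\to\{1,2\}\qquad & T_1\text{ and }T_2\\
(5) & S\times T\to S & \text{restrictions of }T\\
(6) & H\times_KT\to H/K & T\text{, over the identity coset}
\end{array}
\]

A map $\cO\to\cO'$ sends fixed points to fixed points, so it gives an
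inclusion $\mC(\cO)\subset\mC(\cO')$.  For a weak equivalence this
inclusion is an equality, since only the empty space is weakly
equivalent to the empty space.
\end{proof}

\section{The homotopy category of $\Ninfty$ operads}\label{sec:hocat}

We now show that $\mC$ is fully faithful and then, independently, that
it is surjective on objects.

\subsection{Fullness and faithfulness}

Fix an $\Ninfty$ operad $\cO'$.  For a $G$-operad $\cX$ put
$F\cX=\cX\times\cO'$, and write
\[
\cX\xleftarrow{\ p_\cX\ }F\cX\xrightarrow{\ q_\cX\ }\cO'
\]
for the projections.

\begin{lemma}\label{lem:product}
The functor $F$ preserves $\Ninfty$ operads and weak equivalences.  If
$\cF_n(\cX)\subset\cF_n(\cO')$ for all $n$, then $p_\cX$ is a weak
equivalence.
\end{lemma}

\begin{proof}
All of this is read off from
$(F\cX)_n^\Gamma=\cX_n^\Gamma\times(\cO'_n)^\Gamma$.  For the last
claim, either the first factor is empty or the second is contractible.
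\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:functor}, there is no morphism $\cO\to\cO'$ in
$\Ho(\Nop)$ unless $\mC(\cO)\subset\mC(\cO')$.  Assume this inclusion.
We must show that there is exactly one morphism.  By
Lemmas~\ref{lem:families} and~\ref{lem:product}, $p_\cO$ is invertible
in $\Ho(\Nop)$, so $q_\cO\, p_\cO^{-1}$ is one.

Since $F$ preserves weak equivalences, it induces an endofunctor of
$\Ho(\Nop)$.  The projections remain natural there, because a
transformation that is natural for an invertible morphism is natural
for its inverse.  Thus every $\varphi\colon\cO\to\cO'$ in $\Ho(\Nop)$
gives a commutative diagram
\[
\xymatrix@C=3.5em{
\cO\ar[d]_{\varphi} &
\cO\times\cO'\ar[l]_-{p_\cO}\ar[r]^-{q_\cO}\ar[d]^{F\varphi} &
\cO'\ar@{=}[d]\\
\cO' & \cO'\times\cO'\ar[l]^-{p_{\cO'}}\ar[r]_-{q_{\cO'}} & \cO'.
}
\]
The two lower arrows are equal in $\Ho(\Nop)$.  Indeed, $p_{\cO'}$ is
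invertible by Lemma~\ref{lem:product}, so its section, the diagonal, is
invertible too; and the diagonal is also a section of $q_{\cO'}$.
Therefore
\begin{equation}\label{eq:key}
\varphi\circ p_\cO\;=\;p_{\cO'}\circ F\varphi\;=\;
q_{\cO'}\circ F\varphi\;=\;q_\cO,
\end{equation}
and $\varphi=q_\cO\, p_\cO^{-1}$.
\end{proof}

\subsection{Realizing indexing systems}\label{sec:realize}

Following Rubin~\cite{Rubin}, we build an operad in $G$-sets with the
right fixed points and then make its nonempty fixed sets contractible.
Its operations are tuples of pairwise ``disjoint'' elements of a
monoid, an idea we take from Szczesny~\cite{Sz}; see also~\cite{CCM}.
Our monoid is free, and its words can be thought of as paths from the
root to the leaves in the trees that make up Rubin's free operads.

\begin{construction}
Let $\mI$ be an indexing system.  Form the map of $G$-sets
\[
\pi\colon A=\coprod_{(H,T)}G\times_HT\longrightarrow
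B=\coprod_{(H,T)}G/H,
\]
where $H$ runs over the subgroups of $G$ and $T$ over representatives
of the isomorphism classes in $\mI(H)$.  Each fiber $A_b$ is a
conjugate of some $T$, so it lies in $\mI(G_b)$.

Let $G$ act letter by letter on finite words in the alphabet $A$.
Write $v\perp w$ if
\[
v=u\,a\,v'\quad\text{and}\quad w=u\,a'\,w'
\]
for some words $u,v',w'$ and letters $a\neq a'$ with $\pi(a)=\pi(a')$.
This relation is symmetric, irreflexive and $G$-invariant.  Moreover,
$v\perp w$ implies $uv\perp uw$ and $vx\perp wy$ for all words $u,x,y$.

Let $\cP_n$ be the set of $n$-tuples of words $(w_1,\dots,w_n)$ with
$w_i\perp w_j$ for $i\neq j$.  The group $\Sigma_n$ permutes the
entries, and does so freely since they are distinct.  By the two
implications above, concatenation defines a composition
\[
\gamma\bigl((v_i)_i;(w_{1j})_j,\dots,(w_{kj})_j\bigr)=(v_iw_{ij})_{i,j},
\]
with the pairs $(i,j)$ in lexicographic order.  This makes $\cP$ an
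operad in $G$-sets, with the empty word as unit and with $\cP_0=\ast$.
\end{construction}

\begin{lemma}\label{lem:words}
A finite $H$-set $T$ is admissible for $\cP$ if and only if
$T\in\mI(H)$.
\end{lemma}

\begin{proof}
A point of $\cP(T)^H$ is an $H$-map $t\mapsto w_t$ from $T$ to the set
of words such that $w_t\perp w_{t'}$ for $t\neq t'$.  If $T\in\mI(H)$,
we may take $(H,T)$ to be one of the chosen pairs, and then the
one-letter words $[e,t]\in G\times_HT$ give such a map.

For the converse we induct on the greatest length of the words $w_t$,
for all $H$ and $T$ at once.  If $|T|\leq1$, then $T$ is trivial and we
are done.  Otherwise all the words are nonempty, and their first
letters lie in a single fiber $A_b$.  By equivariance $H$ fixes $b$, so
$A_b\in\mI(H)$, and taking first letters gives an $H$-map
$f\colon T\to A_b$.  For $a\in f(T)$, deleting the first letter from
the words indexed by $T_a$ gives a point of $\cP(T_a)^{H_a}$ with
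shorter words.  Hence $T_a\in\mI(H_a)$.  The orbit $H/H_a$ embeds in
$A_b$, so it lies in $\mI(H)$.  Conditions (6) and (4) of
Definition~\ref{def:indexing} now give
\[
T\cong\coprod_{[a]\in f(T)/H}H\times_{H_a}T_a\in\mI(H).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realize}]
For a set $X$, let $EX$ be the geometric realization of the simplicial
set $[k]\mapsto X^{k+1}$.  This space is empty if $X$ is empty and
contractible otherwise.  The functor $E$ preserves finite products and
fixed points of finite groups.  So $\cO_n=E\cP_n$ defines a $G$-operad
with $\cO_0=\ast$ and $\cO_n^\Gamma=E(\cP_n^\Gamma)$.  In particular
$\Sigma_n$ acts freely, every fixed point space is empty or
contractible, and $\mC(\cO)=\mI$ by Lemma~\ref{lem:words}.  Since $\mI$
contains the trivial sets, $\cO$ is an $\Ninfty$ operad.
\end{proof}

\appendix

\section{Derived mapping spaces}\label{sec:derived}

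Let $\cA$ be either $\Nop$ or the category of all $G$-operads.  The
derived mapping spaces $\Map(\cO,\cO')$ are those of the hammock
localization of $\cA$ at the weak equivalences~\cite{DK}.  We use one
general fact about them.  They are the mapping spaces of an
$\infty$-category $L\cA$, equipped with a functor $\cA\to L\cA$, such
that for every $\infty$-category $\cD$ the restriction
\[
\Fun(L\cA,\cD)\longrightarrow\Fun(\cA,\cD)
\]
is fully faithful, with essential image the functors that invert weak
equivalences; see~\cite[Proposition 1.2.1]{Hinich}
and~\cite[\S 7.1]{Cisinski}.

\begin{proposition}\label{prop:derived}
Let $\cO$ be an object of $\cA$ and let $\cO'$ be an $\Ninfty$ operad.
Then $\Map(\cO,\cO')$ is weakly contractible if
$\cF_n(\cO)\subset\cF_n(\cO')$ for all $n$, and it is empty otherwise.
\end{proposition}

\begin{proof}
Maps of operads can only enlarge the sets $\cF_n$, and weak
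equivalences preserve them.  So there is no zig-zag from $\cO$ to
$\cO'$ unless the inclusions hold.

Suppose that they hold.  By Lemma~\ref{lem:product}, $p_\cO$ is
invertible in $L\cA$, so
\[
p_\cO^{*}\colon\Map(\cO,\cO')\longrightarrow\Map(F\cO,\cO')
\]
is an equivalence.  Its target contains $q_\cO$.  By
Lemma~\ref{lem:product} and the universal property, the functor $F$ and
the natural transformations $p$ and $q$ descend to $L\cA$.  The
diagonal shows, as before, that $p_{\cO'}\simeq q_{\cO'}$.  The three
steps of~\eqref{eq:key} therefore become homotopies of maps out of
$\Map(\cO,\cO')$:
\[
p_\cO^{*}\;\simeq\;(p_{\cO'})_*\circ F\;\simeq\;
(q_{\cO'})_*\circ F\;\simeq\;\mathrm{const}_{q_\cO}.
\]
The first is naturality of $p$, and the last is naturality of $q$,
whose target is the constant functor at $\cO'$.  Thus $p_\cO^*$ is an
equivalence between nonempty spaces that is homotopic to a constant
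map, and both spaces are weakly contractible.
\end{proof}

\end{document}
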